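# The critical catenoid conjecture in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, up to isometry, the critical catenoid is the only embedded free boundary minimal annulus in a geodesic ball of $\mathbb H^3$, for every radius. This was conjectured by Medvedev. It suffices to assume that each of the two boundary curves is embedded.

## 1. Introduction

Let $B_R\subset\mathbb H^3$ be a closed geodesic ball of radius $R$. A *free boundary minimal annulus* is a smooth minimal immersion of a compact annulus $\Sigma$ into $B_R$ that maps $\partial\Sigma$ to $\partial B_R$ and meets $\partial B_R$ orthogonally. Every $B_R$ contains an embedded rotational example, the *critical catenoid* [LX, Me].

**Known results.** Fraser and Li [FL] conjectured that the critical catenoid is the only embedded example in the Euclidean ball. Medvedev [Me, §1.1] made the same conjecture for balls in $\mathbb S^3_+$ and $\mathbb H^3$.

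Fraser–Schoen [FS] in $\mathbb R^3$, and Lima–Menezes [LM] in $\mathbb S^3_+$, proved rotational symmetry when the coordinate functions are first Steklov eigenfunctions. In 2026 Parise and Zhu [PZ] settled the Euclidean conjecture by verifying this hypothesis, and also treated spherical caps. Chodosh and Gianocca [CG] independently verified the hypothesis in the Euclidean ball for all embedded examples of genus zero. Souam [So] showed that in the Euclidean ball it suffices that each boundary curve be embedded.

In $\mathbb H^3$, Cerezo [Ce] constructed non-rotational immersed examples. He left the embedded problem open even for annuli foliated by spherical curvature lines. Uniqueness has been obtained under a curvature pinching condition [LX] and under antipodal symmetry [Li]. The latter uses a first-eigenfunction characterization quoted from [Me]. Dorofeev and Pigazzini [DP] proved that the critical catenoids have Morse index four.

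**New results.** We prove the hyperbolic conjecture, under a weaker hypothesis than embeddedness.

**Theorem 1.** *Let $R>0$, and let $\Sigma$ be a free boundary minimal annulus in $B_R\subset\mathbb H^3$. Suppose that the immersion is injective on each boundary component. Then $\Sigma$ is embedded and rotational, and it is unique up to isometries of $B_R$. That is, $\Sigma$ is the critical catenoid.*

By [Ce], the hypothesis on the boundary cannot be dropped.

**Corollary 2.** *Let $\Sigma$ be an immersed free boundary minimal annulus in $B_R$. Suppose that it has Morse index four, or that the form*
$$Q(f)=\int_\Sigma(|\nabla f|^2+2f^2)-\coth R\int_{\partial\Sigma}f^2$$
*has index one. Then $\Sigma$ is the critical catenoid.*

**Method.** The Fraser–Schoen argument tests $Q$ on the derivatives $\partial_\theta x_a$ of the coordinate functions along the conformal rotation of the annulus. It needs $\sum_{a=1}^3Q(\partial_\theta x_a)\le0$. In $\mathbb H^3$ the timelike coordinate gives the opposite sign:
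$$\sum_{a=1}^3Q(\partial_\theta x_a)=\int_\Sigma|\nabla\partial_\theta x_0|^2+2(\partial_\theta x_0)^2 .$$

Our proof uses no first-eigenfunction characterization. We use the Lax pair of the cosh-Gordon equation (see [Bo]) and Sklyanin's double-row monodromy [Sk]. Sklyanin's method was applied to free boundary annuli by Kilian and Smith [KS].

The proof has four steps.

1. Convexity of the boundary curves makes the spectrum real, as for Hill's equation (§4).
2. The annulus is a radial graph (§2), and this determines the winding of the double-row eigenvalue (§5).
3. Counting zeros then leaves at most one spectral gap (§6).
4. Two incompatible inequalities exclude that gap (§7).

## 2. The annulus is a radial graph

We use the hyperboloid model. Write $x=(x_0,\mathbf x)=(\cosh r,\sinh r\,n)$, where $n\in\mathbb S^2$ and $r$ is the distance to the centre of $B_R$. Put
$$S=\sinh R,\qquad c=\coth R,\qquad W=\partial_r .$$
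The outer conormal $\nu$ of $\Sigma$ equals $W$. Since $\Delta x_0=2x_0>0$, we have $r<R$ in the interior. Let $N=(N_0,\mathbf N)$ be a unit normal.

Identify $\Sigma$ conformally with $\{(\theta,t)\in(\mathbb R/\Theta\mathbb Z)\times[0,T]\}$. The boundary curves are curvature lines, so the Hopf differential is real on the boundary and hence constant. It is nonzero, since otherwise $\Sigma$ would cover a totally geodesic disc.

After rescaling the coordinates and choosing the sign of $N$, the metric is $X^2(d\theta^2+dt^2)$ with $X=e^\omega$, and
$$N_\theta=X^{-2}x_\theta,\qquad N_t=-X^{-2}x_t,\qquad \omega_{\theta\theta}+\omega_{tt}=X^2+X^{-2}.\tag{2.1}$$
We identify vectors along $\Sigma$ with $\mathbb R^3$ by the frame $e_1=x_\theta/X$, $e_2=x_t/X$, $e_3=N$.

In boundary formulas, the upper sign refers to $\Gamma_1=\{t=T\}$ and the lower sign to $\Gamma_0=\{t=0\}$. The free boundary condition gives
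$$W=\pm e_2,\qquad \omega_t=\pm cX,\qquad N_0=0 .$$
The spherical curve $n|_{\Gamma_j}$ has arclength $ds=X\,d\theta/S$ and geodesic curvature $\kappa=S/X^2>0$:
$$n_{ss}=-n-\kappa\mathbf N,\qquad \mathbf N_s=\kappa n_s .\tag{2.2}$$
It is simple, so it bounds a strictly convex disc $C_j$ in an open hemisphere. The interior of $C_j$ consists of the points $e$ with $e\cdot\mathbf N<0$ along $\Gamma_j$.

Let $L_j=\int_{\Gamma_j}ds$ and $L_j^*=\int_{\Gamma_j}\kappa\,ds$. The theorems of Crofton, Gauss–Bonnet and Fenchel give, respectively,
$$L_j<2\pi,\qquad L_j^*<2\pi,\qquad L_j+L_j^*>2\pi .\tag{2.3}$$

**Proposition 3.** *The annulus avoids the centre, and $W_3=\langle W,N\rangle>0$ in its interior. The map $n$ is a homeomorphism of $\Sigma$ onto $\mathbb S^2\setminus(\operatorname{int}C_0\cup\operatorname{int}C_1)$. In particular, $\Sigma$ is embedded.*

Step 2 below uses a nonnegative divergence-free tensor. Such a tensor is also the tool of [CG].

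*Proof.* **Step 1: the polar map.** Write $\mathbf N=\varrho m$, with $|m|=1$ and $\varrho=\sqrt{1+N_0^2}$. The projection $T_x\mathbb H^3\to\mathbb R^3$ is an isomorphism. By (2.1), $m$ is therefore a local diffeomorphism up to the boundary.

It maps $\Gamma_j$ bijectively onto the boundary of the polar disc
$$C_j^*=\{v\in\mathbb S^2: v\cdot e\le0\text{ for all }e\in C_j\},$$
whose outer conormal is $n$. Moreover $\partial_\nu m=-X^{-2}\cosh R\;n$ points into $C_j^*$. Attaching the two polar discs to $\Sigma$ thus extends $m$ to a covering of $\mathbb S^2$, which must be a homeomorphism. We use $m$ to regard $\Sigma$ as a subset of $\mathbb S^2$.

**Step 2: an index bound.** For Lipschitz functions $\varphi$ on $\mathbb S^2$, put
$$\mathcal Q(\varphi)=\int_\Sigma\varrho^2\big(|\nabla\varphi|^2-|\nabla m|^2\varphi^2\big)+\cosh R\sum_j\int_{C_j^*}\big(|\nabla\varphi|^2-2\varphi^2\big).$$
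The first integral uses the metric of $\Sigma$, and the others use the round metric. We claim that $\mathcal Q$ has index at most one.

We can write $\mathcal Q(\varphi)=\int_{\mathbb S^2}\tau(\nabla\varphi,\nabla\varphi)-\varphi^2\operatorname{tr}\tau$, where $\tau$ is a bounded nonnegative symmetric tensor. Since $\Delta N=-2X^{-4}N$, the vector $\operatorname{div}(\varrho^2\nabla m)$ is parallel to $m$. So for every vector field $Y$ on $\mathbb S^2$,
$$\int_{\mathbb S^2}\langle\tau,\nabla Y\rangle=\int_{\partial\Sigma}Y\cdot\partial_\nu m+\cosh R\sum_j\int_{\partial C_j^*}Y\cdot n=0 .$$
Thus $\tau$ is divergence free.

To prove the claim, we may assume that $\tau$ is smooth and positive definite: mollify over $SO(3)$ and add a small multiple of the round metric $g$. The cofactor tensor of $\tau$ is then a positive Codazzi tensor. It therefore equals $\nabla^2h+hg$ for the support function $h$ of a convex body, and $\mathcal Q(\varphi)=-6V(\varphi,\varphi,h)$, where $V$ is the mixed volume. Minkowski's inequality states that
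$$V(\varphi,h,h)^2\ge V(\varphi,\varphi,h)\,V(h,h,h)$$
for all smooth $\varphi$ (see [SH]). Hence $\mathcal Q\ge0$ on a hyperplane, which proves the claim.

**Step 3: positivity of $N_0$.** The function $N_0$ solves $(\Delta+2X^{-4})N_0=0$. On the boundary, $N_0=0$ and $\partial_\nu N_0=-SX^{-2}<0$.

Suppose that $N_0$ changes sign. Then the first Dirichlet eigenfunction $f$ of $-\Delta-2X^{-4}$ has negative eigenvalue. Extend $\varphi_1=f/\varrho$ and $\varphi_0=N_0/\varrho$ by zero. Integration by parts gives
$$\mathcal Q(\varphi_1)<0,\qquad \mathcal Q(\varphi_0)=\mathcal Q(\varphi_0,\varphi_1)=0,\qquad \mathcal Q(\varphi_0,1)=\int_{\partial\Sigma}\partial_\nu N_0\ne0 .$$
So $\mathcal Q$ has index two on the span of $\varphi_1,\varphi_0,1$, contradicting Step 2. By the strong maximum principle, $N_0>0$ in the interior. This gives $r>0$, and also $W_3>0$, because $N_0=W_3\sinh r$.

**Step 4: radial projection.** By Step 3, $n$ is a local diffeomorphism in the interior. Let $(s,d)$ be Fermi coordinates about $\partial C_j$, with $d>0$ outside $C_j$. On $\Gamma_j$ we have $n_t=0$ and $\mathbf x_{tt}\cdot\mathbf N=1$. Hence
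$$d\circ n=\frac{(t-jT)^2}{2S}+O(|t-jT|^3),$$
and $(s\circ n,\sqrt{d\circ n})$ is a chart of $\Sigma$ near $\Gamma_j$. Attaching $C_0$ and $C_1$ therefore extends $n$ to a covering of $\mathbb S^2$, which is a homeomorphism. ∎

## 3. Two monodromies

For $v\in\mathbb C^3$ put
$$\sigma(v)=\begin{pmatrix}v_2&v_3-iv_1\\ v_3+iv_1&-v_2\end{pmatrix},\qquad\text{so that}\qquad\sigma(v)\sigma(w)=v\cdot w+i\sigma(v\times w).$$
The covariant derivative of $\mathbb H^3$ along $\Sigma$ is $\nabla Y=dY+\Omega\times Y$, where
$$\Omega=(X^{-1}e_2-\omega_te_3)\,d\theta+(X^{-1}e_1+\omega_\theta e_3)\,dt .$$
Also $dx=X(e_1d\theta+e_2dt)$, and we put $Jdx=e_3\times dx$.

Let $H,\Lambda\in\mathbb C$ satisfy $\Lambda^2=1+H^2$. We also use the spectral variable $\zeta=SH$, for which
$$c^2-\Lambda^2=(1-\zeta^2)/S^2 .$$
On the universal cover of $\Sigma$, consider the system for $\psi\in\mathbb C^2$
$$d\psi=\tfrac i2\,\sigma(\Omega+H\,Jdx+i\Lambda\,dx)\,\psi=\tfrac i2(U\,d\theta+V\,dt)\psi,\tag{3.1}$$
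where
$$U=\begin{pmatrix}HX+X^{-1}&\Lambda X-\omega_t\\-\Lambda X-\omega_t&-HX-X^{-1}\end{pmatrix},\qquad V=\begin{pmatrix}i\Lambda X&\omega_\theta+i(HX-X^{-1})\\ \omega_\theta-i(HX-X^{-1})&-i\Lambda X\end{pmatrix}.$$
Its compatibility condition $U_t-V_\theta+\frac i2[U,V]=0$ is the last equation of (2.1). A tilde will denote the same object for the parameters $(H,-\Lambda)$.

Let $M$ be the monodromy of (3.1) along $\Gamma_0$, based at $\theta=0$. Its eigenvalues are the *multipliers*. Let $\Phi$ be the transport along $\{\theta=0\}$ from $t=0$ to $t=T$.

On the boundary,
$$U\,d\theta=\begin{pmatrix}\kappa+\zeta&S(\Lambda\mp c)\\-S(\Lambda\pm c)&-\kappa-\zeta\end{pmatrix}ds .\tag{3.2}$$
Put $K=\operatorname{diag}(c+\Lambda,c-\Lambda)$. Then $KU=\tilde UK$ on $\Gamma_1$, and $K\tilde U=UK$ on $\Gamma_0$. Therefore
$$Z=K\tilde\Phi^{-1}K\Phi$$
commutes with $M$, and $\det Z=(c^2-\Lambda^2)^2$. Define
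$$D=\tfrac12\operatorname{tr}M,\qquad E=\tfrac12\operatorname{tr}Z .$$
Both are even in $\Lambda$. For $D$ this follows by conjugating with $K$. For $E$ it follows by taking adjugates, since $\tilde K$ is the adjugate of $K$. So $D$ and $E$ are entire functions of $\zeta$. For real $\zeta$ we have $\tilde\Phi^{-1}=\Phi^*$, so $E$ is real.

**Lemma 4.** *Let $k^2=2H$. As $H\to\infty$,*
$$D=\cos\tfrac{\Theta k}2+O\big(|k|^{-1}e^{\Theta|\operatorname{Im}k|/2}\big),\qquad E=H^2\Big(\cosh Tk+O\big(|k|^{-1}e^{T|\operatorname{Re}k|}\big)\Big).\tag{3.3}$$
*Suppose also that $\arg k=\pi/4$ and $\Lambda/H\to1$. Then the solutions whose multiplier has modulus greater than one can be normalized so that, on $\{\theta=0\}$,*
$$\psi=X^{1/2}e^{kt/2}\Big(\tbinom{1}{-1}+O(k^{-1})\Big),\qquad\tilde\psi=X^{1/2}e^{-kt/2}\Big(\tbinom11+O(k^{-1})\Big).\tag{3.4}$$

*Proof.* Choose $\Lambda\sim H$. We may take $k^2=H+\Lambda$, which changes $k$ by $O(k^{-3})$. Put
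$$\chi=\binom{kX^{1/2}(\psi_1+\psi_2)}{X^{-1/2}(\psi_1-\psi_2)},\qquad\tilde\chi=\binom{kX^{1/2}(\tilde\psi_1-\tilde\psi_2)}{X^{-1/2}(\tilde\psi_1+\tilde\psi_2)},\qquad P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then (3.1) becomes
$$d\chi=\Big(\tfrac{ik}2P\,d(\theta+it)+A+O(k^{-1})\Big)\chi,$$
where the matrix of one-forms $A$ is smooth, diagonal, traceless and independent of $k$. The same holds for $\tilde\chi$, with $\theta-it$ in place of $\theta+it$.

Since $A$ anticommutes with $P$, along a coordinate segment it can be removed, up to $O(k^{-1})$, by a gauge transformation $I+O(k^{-1})$. By Gronwall's inequality, transport along a coordinate segment on which $\theta+it$ increases by $z$ equals
$$e^{ikzP/2}+O\big(|k|^{-1}e^{|\operatorname{Im}kz|/2}\big).$$
In these gauges, both factors $K$ in $Z$ become $\Lambda(I+O(k^{-1}))$. This proves (3.3).

If $\arg k=\pi/4$, the expanding eigenline of the monodromy is spanned by $(1,-1)+O(k^{-1})$ at every base point. The component of $\chi$ along $(1,-1)$ therefore has logarithmic $t$-derivative $k/2+O(k^{-1})$. For $\tilde\chi$ it is $-k/2+O(k^{-1})$. This proves (3.4). ∎

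## 4. The spectrum of the boundary

**Lemma 5.** *For $v\in[-1,1]$, all solutions of $D(\zeta)=v$ are real. The zeros of $D^2-1$, listed with multiplicity, are $\zeta_0$ and $\zeta_m^\pm$ for $m\ge1$, where*
$$\zeta_0\le-1<\zeta_1^-=0=\zeta_1^+<1<\zeta_2^-\le\zeta_2^+<\zeta_3^-\le\zeta_3^+<\cdots$$
*Moreover $D(\zeta_0)=1$ and $D(\zeta_m^\pm)=(-1)^m$. The derivative $D'$ has one simple zero in each $[\zeta_m^-,\zeta_m^+]$, and no other zeros.*

*Proof.* By flatness and (3.2), $D$ is the half-trace of the monodromy of
$$\phi_s=\frac i2\begin{pmatrix}\kappa+\zeta&\beta\\ \beta_*&-\kappa-\zeta\end{pmatrix}\phi,\qquad\beta\beta_*=1-\zeta^2,\tag{4.1}$$
along either boundary curve. In particular,
$$D(1)=\cos\tfrac12(L_j+L_j^*),\qquad D(-1)=\cos\tfrac12(L_j-L_j^*).\tag{4.2}$$
For real $\zeta$, we can take (4.1) in $\mathfrak{su}(2)$ if $|\zeta|\le1$, and in $\mathfrak{su}(1,1)$ otherwise. So $D$ is real on $\mathbb R$, and $|D|\le1$ on $[-1,1]$.

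At $\zeta=0$, (4.1) is the spin lift of the frame equation (2.2). The frame of a simple closed curve lifts to a path from $I$ to $-I$. So $D+1$ has a zero of order at least two at $0$. Since $D\to+\infty$ at $-\infty$, the function $D-1$ has a zero $\zeta_0\le-1$.

For $\zeta\ge1$, take $\beta=-\beta_*=\sqrt{\zeta^2-1}$. On the invariant circle $\phi_1/\phi_2=e^{i\alpha}$, the equation is
$$\alpha_s=\kappa+\zeta+\beta\cos\alpha .$$
Its rotation number $\rho(\zeta)=\lim_{l\to\infty}\alpha(lL_j)/l$ is continuous in $\zeta$. As for any periodic $SU(1,1)$ system, $D=\cos(\rho/2)$ if $\rho\notin2\pi\mathbb Z$, and $(-1)^mD\ge1$ if $\rho=2\pi m$. By (2.3),
$$\rho(1)=L_j+L_j^*\in(2\pi,4\pi).$$

Substitute $\tan(\alpha/2)=\gamma\tan(\hat\alpha/2)$, where $\gamma^2=(\kappa+\zeta+\beta)/(\kappa+\zeta-\beta)$. Then
$$\hat\alpha_s=\sqrt{1+\kappa^2+2\kappa\zeta}-(\gamma_s/\gamma)\sin\hat\alpha .$$
The function $\gamma_s/\gamma$ stays bounded in $C^1$ as $\zeta\to+\infty$. One integration by parts gives $\rho=\Theta k+o(1)$.

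Now take the disc $\Theta|k|<(2l+1)\pi$, with $l$ large. By (3.3) and Rouché's theorem, it contains exactly $2l+1$ zeros of $D^2-1$.

Choose real points $1=y_1<y_2<\dots<y_l$ in the disc with $2\pi m<\rho(y_m)<2\pi(m+1)$. On $[y_{m-1},y_m]$, the function $(-1)^mD-1$ is negative at the ends and nonnegative somewhere. So it has at least two zeros there, counted with multiplicity. We have now found $1+2+2(l-1)=2l+1$ zeros, so there are no others.

For $|v|<1$, Rouché's theorem gives $l$ zeros of $D-v$ in $\Theta|k|<2l\pi$. The alternation just established gives $l$ real ones.

Finally, $D$ has order $1/2$ and real simple zeros $a_i$, so $D'/D=\sum(\zeta-a_i)^{-1}$. This has one simple zero between consecutive $a_i$, and no other zeros. By Rolle's theorem, these zeros lie in the stated intervals. ∎

We call $(-\infty,\zeta_0)$ and the nonempty intervals $(\zeta_m^-,\zeta_m^+)$ *gaps*. The latter are the *finite gaps*. Let $\mathcal B\subset\mathbb R$ be the complement of the gaps.

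By Lemma 5, on the closed upper half-plane we can write
$$D=\cos(p/2),\qquad p(\zeta_0)=0,$$
where $p$ is holomorphic with $\operatorname{Im}p>0$ in the interior. The function $p$ is real and increasing on $\mathcal B$, and $p(\zeta_m^\pm)=2\pi m$. From (2.3) and (4.2),
$$p(0)=2\pi,\qquad p(1)=L_j+L_j^*,\qquad p(-1)=|L_j-L_j^*|\qquad(j=0,1).\tag{4.3}$$

## 5. The winding of the double-row eigenvalue

Let $\mathcal U$ be the upper half-plane slit along $i[S,\infty)$. On $\mathcal U$ choose the branch with $\operatorname{Re}\Lambda>0$.

From now on, $\psi$ and $\tilde\psi$ are nonzero solutions with multiplier $e^{-ip/2}$. This multiplier has modulus greater than one when $\operatorname{Im}\zeta>0$. Its eigenline is a holomorphic map to $\mathbb{CP}^1$. It extends holomorphically across the real axis, except at the endpoints of gaps, where it is holomorphic in a local square root.

Since $Z$ commutes with $M$, we can define $e^q$ by
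$$Z\psi(0,0)=(c^2-\Lambda^2)\,e^{q}\,\psi(0,0).\tag{5.1}$$
Then $E=(c^2-\Lambda^2)\cosh q$. The function $e^q$ is finite and nonzero up to the boundary of $\mathcal U$, except possibly at $\pm1$. Replacing $\Lambda$ by $-\Lambda$ inverts $e^q$, because $\tilde K=(c^2-\Lambda^2)K^{-1}$.

**Proposition 6.** *We have $e^{q(0)}=1$. The branch of $q$ with $q(0)=0$ satisfies $q(iS)=0$. Moreover,*
$$q=Tk-i\pi+o(1)\qquad(\arg k=\pi/4)$$
*as $\zeta\to i\infty$ along the right side of the slit.*

*Proof.* We follow the path $H=i\eta$, $\eta\ge0$. On it, $\Lambda=\sqrt{1-\eta^2}$ for $\eta\le1$, and $\Lambda=i\sqrt{\eta^2-1}$ for $\eta\ge1$.

To a spinor $\psi$ associate the vector $\xi\in\mathbb R^3$ defined by $\xi\cdot v=\psi^*\sigma(v)\psi$. Then $|\xi|=|\psi|^2$ and $\xi_3+i\xi_1=2\bar\psi_1\psi_2$. If $d\psi=\frac i2\sigma(a+ib)\psi$ with $a,b$ real, then
$$d\xi=-a\times\xi-|\xi|\,b .\tag{5.2}$$

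**Step 1: the boundary.** Put $y=S\eta$, $\beta=\sqrt{1+y^2}$ and $\delta=S(c+\Lambda)/\beta$. Write $\psi=(\phi_1,\delta\phi_2)$ on $\Gamma_1$, and $\psi=(\delta\phi_1,\phi_2)$ on $\Gamma_0$. Then (3.2) gives
$$\phi_s=\tfrac i2\,\sigma\big((\kappa+iy)e_2\mp\beta e_3\big)\phi .$$
Up to a constant factor, $\tilde\psi$ is given by the same $\phi$, with $1/\delta$ in place of $\delta$. We claim that $\phi_1\phi_2\ne0$ and
$$\operatorname{Re}w_j>0,\qquad\text{where } w_j=\pm\phi_2/\phi_1\text{ on }\Gamma_j .\tag{5.3}$$

Let $\xi$ be the vector of $\phi$. By (5.2),
$$\xi_1'=-\kappa\xi_3\mp\beta\xi_2,\qquad\xi_2'=\pm\beta\xi_1-y|\xi|,\qquad\xi_3'=\kappa\xi_1 .$$
Put $Y=\xi_1n_s\pm\beta\xi_2n+\xi_3\mathbf N$. Using (2.2), we find
$$Y'=\mp y\,(\beta|\xi|\mp y\xi_1)\,n .$$
The factor in parentheses is positive. For $y>0$ we have $Y(s+L_j)=\mu Y(s)$ with $\mu>1$. Therefore $\mp Y(s)$ is a positive multiple of
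$$\int_s^{s+L_j}(\beta|\xi|\mp y\xi_1)\,n\,ds .$$
This integral lies in the open cone over $\operatorname{int}C_j$. By continuity, the same conclusion holds at $y=0$. Hence $\pm\xi_3=\pm Y\cdot\mathbf N>0$, which proves the claim.

**Step 2: radial components.** Define
$$\psi^\uparrow=(1,\ 1)\big(I+\sigma(W)\big)\psi,\qquad\psi^\downarrow=(1,\ -1)\big(I-\sigma(W)\big)\psi .$$
From now on $\xi$ is the vector of $\psi$.

The matrix $I+\sigma(W)\sigma(e_3)$ is a positive multiple of a spin lift of the shortest rotation $\mathcal R$ taking $e_3$ to $W$. This rotation is well defined because $W_3\ge0$. Consequently $\overline{\psi^\uparrow}\psi^\downarrow$ is a positive multiple of
$$\xi\cdot\mathcal Re_2-i\,\xi\cdot\mathcal Re_1 .\tag{5.4}$$
The unit field $u=\xi/|\xi|$ is single-valued on $\Sigma$. We have $\psi^\downarrow=0$ exactly where $u=W$, and $\psi^\uparrow=0$ exactly where $u=-W$.

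The pair $(\psi^\uparrow,\psi^\downarrow)$ equals $2(\psi_1,-\psi_2)$ on $\Gamma_1$, and $2(\psi_2,\psi_1)$ on $\Gamma_0$. By Step 1, neither component vanishes on the boundary. The same holds for $\tilde\psi$.

Write $[f]=f(0,T)/f(0,0)$, and evaluate $w_j$ at $\theta=0$. The vector $K\psi$ is proportional to $\tilde\psi$ on $\Gamma_1$, and $K\tilde\psi$ is proportional to $\psi$ on $\Gamma_0$. Comparing first components on $\Gamma_1$ and second components on $\Gamma_0$ gives
$$e^q=\frac{[\psi^\uparrow]}{[\tilde\psi^\uparrow]}=\frac{[\psi^\downarrow]}{[\tilde\psi^\uparrow]\,w_0w_1}.\tag{5.5}$$
For the second equality, note that $\psi^\downarrow/\psi^\uparrow$ equals $-\delta w_1$ on $\Gamma_1$ and $-\delta/w_0$ on $\Gamma_0$.

If $f$ has no zeros on $\{\theta=0\}$, let $\ell(f)$ be the increment of a continuous logarithm of $f$ from $t=0$ to $t=T$.

**Step 3: the point $\eta=0$.** Here (5.2) reads $\nabla\xi=-|\xi|\,dx$. So the null vector $|\xi|x+\xi\in\mathbb R^{1,3}$ is constant. Normalize it to be $(1,e)$. The component of $\xi$ orthogonal to $W$ is then $e-(e\cdot n)n$.

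On the boundary $\xi_3=e\cdot\mathbf N$. Since $\delta>0$, (5.3) gives $e\in\operatorname{int}C_0$ and $-e\in\operatorname{int}C_1$. By Proposition 3, $n$ omits $e$ and $-e$. Thus $\psi^\uparrow$ and $\psi^\downarrow$ have no zeros.

The identity $\nabla(\sinh r\,W)=\cosh r\,dx$ shows that $e^{r\sigma(W)}\psi$ solves (3.1) for $(H,\Lambda)=(0,-1)$. On $\Gamma_0$ this solution is proportional to $K^{-1}\psi$, so we may take it as $\tilde\psi$. Then $\tilde\psi^\uparrow=e^r\psi^\uparrow$, and
$$\ell(\tilde\psi^\uparrow)=\ell(\psi^\uparrow).\tag{5.6}$$
In particular $e^{q(0)}=1$.

We next show that, with principal logarithms,
$$\ell(\psi^\downarrow)-\ell(\psi^\uparrow)=\operatorname{Log}w_0+\operatorname{Log}w_1 .\tag{5.7}$$
The two sides agree modulo $2\pi i$. By (5.3), it suffices to show that the imaginary part of the left side lies in $(-\pi,\pi)$.

By (5.4), this imaginary part is, up to sign, the rotation of $\mathcal Re_1$ along $\{\theta=0\}$, measured against the meridians with poles $e,-e$. The vector $n_\theta$ is a positive multiple of the projection of $e_1$ to $W^\perp$. So it makes an acute angle with $\mathcal Re_1$, and this angle is zero on the boundary. We may therefore measure the rotation of $n_\theta$ instead.

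In Mercator coordinates, $n$ lifts to an injective map $\hat n$ of the strip into the plane. Consider the direction of the chord $\hat n(h,t)-\hat n(0,t)$ for $0<h\le\Theta$, extended to $h=0$ by the direction of $\hat n_\theta$. For $h=\Theta$ the chord is a fixed horizontal vector. Measure the continuous argument from this vector.

On each boundary curve the longitude has nonzero derivative, by convexity. So at $t=0$ and $t=T$ the argument stays in $(-\pi/2,\pi/2)$ for all $h$. Taking $h=0$ proves (5.7).

**Step 4: no zeros appear.** We claim that $\psi^\downarrow$ and $\tilde\psi^\uparrow$ have no zeros for any $\eta\ge0$, and that $\psi^\uparrow$ has none for $\eta\le1$.

Let $\perp$ denote projection to $W^\perp$, so that $\nabla W=\coth r\,dx^\perp$. At a point where $u=W$, (5.2) gives
$$\nabla(W-u)=(\coth r+\operatorname{Re}\Lambda)\,dx^\perp+\eta\,(Jdx)^\perp+\operatorname{Im}\Lambda\;W\times dx .$$
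At a point where $\tilde u=-W$, the derivative $\nabla(W+\tilde u)$ is given by the same formula with the last two terms negated.

Choose an oriented orthonormal tangent basis $f_1,f_2$ with $f_1\perp W$, and use the basis $f_1,W\times f_1$ of $W^\perp$. In these bases both linear maps have determinant
$$W_3(\coth r+\operatorname{Re}\Lambda)^2+(\eta+W_3\operatorname{Im}\Lambda)(W_3\eta+\operatorname{Im}\Lambda).$$
For $\eta\le1$, at a point where $u=-W$, the determinant of $\nabla(W+u)$ is
$$W_3\big((\coth r-\Lambda)^2+\eta^2\big).$$

By Proposition 3, these determinants are positive in the interior. So any zero is nondegenerate and persists when $\eta$ varies. There are no zeros on the boundary. For each of the three functions, the set of $\eta$ at which a zero exists is therefore open and closed. By Step 3 it does not contain $0$, so it is empty.

**Step 5: conclusion.** By (5.5)–(5.7) and continuity,
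$$q=\ell(\psi^\uparrow)-\ell(\tilde\psi^\uparrow)\qquad(0\le\eta\le1),$$
$$q=\ell(\psi^\downarrow)-\ell(\tilde\psi^\uparrow)-\operatorname{Log}w_0-\operatorname{Log}w_1\qquad(\eta\ge0).$$
At $\eta=1$ we have $\Lambda=0$, so we may take $\tilde\psi=\psi$. Hence $q(iS)=0$.

As $\eta\to\infty$, (3.4) gives
$$\psi^\downarrow=2X^{1/2}e^{kt/2}\big(1+W_3+o(1)\big),\qquad\tilde\psi^\uparrow=2X^{1/2}e^{-kt/2}\big(1+W_3+o(1)\big).$$
Also $\delta\to i$ and $\psi_2/\psi_1\to-1$, so $w_0,w_1\to i$. Thus $q=Tk-i\pi+o(1)$. ∎

We fix this branch of $q$. Since $q(iS)=0$, its values on the two sides of the slit are opposite. Hence $q/\Lambda$ is holomorphic in the whole upper half-plane.

## 6. There is at most one finite gap

**Proposition 7.** *There is at most one finite gap. On every gap, $\operatorname{Re}q=0$. For some $\varepsilon\in\{-1,0,1\}$,*
$$\operatorname{Im}q=\begin{cases}\varepsilon\pi&\text{on }(\zeta_0,-1),\\0&\text{on }(-1,1),\\-\pi&\text{on }\mathcal B\cap(1,\infty).\end{cases}$$

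*Proof.* Consider the real entire function
$$G=E^2-(c^2-\Lambda^2)^2=(c^2-\Lambda^2)^2\sinh^2q .$$

**Step 1: reality.** The traceless parts of $Z$ and $M$ are proportional. So near $\mathbb R$, the function $G/(1-D^2)$ is the square of a meromorphic function. It is real on $\mathbb R$, so it has constant sign there. Evaluating (3.3) at large zeros of $D$ shows that the sign is positive.

It follows that $\operatorname{Im}q\in\pi\mathbb Z$ on $\mathcal B\setminus\{\pm1\}$, that $\operatorname{Re}q=0$ on gaps, and that $G$ vanishes at every endpoint of a gap. Since $G>0$ for large positive $\zeta$, there are finitely many gaps. Since $q(0)=0$, the function $q$ is real on $(-1,1)$.

**Step 2: infinity.** Glue $q$ on the first quadrant of the $\zeta$-plane to $-q$ on the second quadrant. This gives a holomorphic function of large $k$ with $0\le\arg k\le\pi/2$. Its imaginary part is constant on the real $k$-axis, and its real part vanishes on the imaginary $k$-axis.

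After subtracting an imaginary constant, it extends by reflection to an odd function near $k=\infty$. Its real part is $O(|k|)$ by (3.3), so it has at most a simple pole. Proposition 6 determines the leading term and the constant:
$$q=Tk-i\pi+O(k^{-1})\quad(\operatorname{Re}\zeta>0),\qquad q=-Tk+i\pi+O(k^{-1})\quad(\operatorname{Re}\zeta<0).\tag{6.1}$$
In particular, $\operatorname{Im}q=-\pi$ for all large positive $\zeta$.

**Step 3: the point $\zeta=1$.** Here $\Lambda=c$ and $K=\operatorname{diag}(2c,0)$, and the boundary systems (3.2) are triangular. By (4.3), the two multipliers are distinct, and:

- $(1,0)$ has multiplier $e^{ip/2}$ for $U$ on $\Gamma_0$ and for $\tilde U$ on $\Gamma_1$;
- $(0,1)$ has multiplier $e^{-ip/2}$ for $U$ on $\Gamma_1$ and for $\tilde U$ on $\Gamma_0$.

Transport preserves multipliers, so $\Phi_{11}\ne0$ and $(\tilde\Phi^{-1})_{11}\ne0$. Thus $Z$ has a nonzero eigenvalue on $(1,0)$, the eigenline of $e^{ip/2}$.

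Since $\det Z$ has a double zero at $1$, (5.1) shows that $e^q$ has a simple zero there. Passing above $\zeta=1$, we get $\operatorname{Im}q=-\pi$ immediately to its right.

**Step 4: the point $\zeta=-1$.** Suppose first that $\zeta_0<-1$. Both eigenvalues $(c^2-\Lambda^2)e^{\pm q}$ of $Z$ are holomorphic at $-1$. So the order $\varepsilon$ of $e^q$ at $-1$ lies in $\{-1,0,1\}$, and $\operatorname{Im}q=\varepsilon\pi$ on $(\zeta_0,-1)$.

If $\zeta_0=-1$, then $e^q$ is meromorphic in $\sqrt{\zeta+1}$ and has modulus one to the left of $-1$. So $q$ is continuous at $-1$, and we put $\varepsilon=0$.

In both cases, $q(\zeta_0)=i\pi\varepsilon$.

**Step 5: counting zeros.** Take the disc $T|k|<(l+\frac12)\pi$, with $l$ large. By (3.3) and Rouché's theorem, $G$ has as many zeros in it as $H^4\sinh^2Tk$, namely $2l+5$.

The following zeros lie outside $(1,\infty)$:

- the two points $\pm iS$, where $Z=c^2I$;
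- a double zero at $0$;
- the zero $\zeta_0$;
- for each $j=1,\dots,l-1$, a further double zero in $(-\infty,-1)$ at which $q=-i\pi j$.

To justify the last item, note that by (6.1), $q=-i\pi(l-\frac12)+o(1)$ at the left end of the disc. The intermediate value theorem on $(-\infty,\zeta_0)$ then gives all these points, except when $\varepsilon=-1$ and $j=1$.

In that case, consider
$$\frac{q+i\pi}{\sqrt{\zeta-\zeta_0}} .$$
By Step 1 and reflection, it is real and analytic on $(-\infty,-1)$. It is negative near $-\infty$ by (6.1). It tends to $+\infty$ at $-1$, where $e^q$ has a pole. So it vanishes somewhere. This gives two additional zeros of $G$, counted with multiplicity, even if the point is $\zeta_0$.

The list contains $2l+3$ zeros. So $G$ has at most two zeros in $(1,\infty)$, and there is at most one finite gap. Steps 2 and 3 now determine $\operatorname{Im}q$ on all of $\mathcal B\cap(1,\infty)$. ∎

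Let $\Pi(\zeta)=\prod(1-\zeta/\zeta_*)$, where $\zeta_*$ runs over the endpoints of the gaps. Its degree is one or three. Let $F=\Pi^{-1/2}$ in the upper half-plane, with $F(0)=1$. Then $F$ is real on $\mathcal B$ and imaginary on the gaps.

**Lemma 8.** *Let $f(\zeta)=\zeta^{-1}+\alpha$. Here $\alpha=0$ if there is no finite gap, and otherwise $\alpha$ is any real number. Then*
$$\int_{\mathcal B\cap(1,\infty)}\frac{fF}\Lambda\,d\zeta=\varepsilon\int_{\zeta_0}^{-1}\frac{fF}\Lambda\,d\zeta,\tag{6.2}$$
$$\mathrm{p.v.}\!\int_{-1}^1\frac{fF}\Lambda\,d\zeta+(1+\varepsilon)\int_{\zeta_0}^{-1}\frac{fF}\Lambda\,d\zeta=2\int_S^\infty\frac{\operatorname{Re}(fF)(iy)}{|\Lambda(iy)|}\,dy .\tag{6.3}$$

*Proof.* The function $fFq/\Lambda$ is holomorphic in the upper half-plane and is $O(|\zeta|^{-2})$ at infinity. It is regular at $0$ because $q(0)=0$, and its other boundary singularities are integrable. So its integral over $\mathbb R$ vanishes. Taking imaginary parts and using Proposition 7 gives (6.2).

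Next apply Cauchy's theorem to $fF/\Lambda$ on $\mathcal U$, and take real parts. The gaps and the half-residue at $0$ contribute only imaginary terms. It follows that $\mathrm{p.v.}\int_{\mathcal B}fF/\Lambda\,d\zeta$ equals the right side of (6.3). Combining this with (6.2) gives (6.3). ∎

## 7. Proof of the main results

### 7.1. There is no finite gap

Suppose that there is a finite gap $(\zeta_m^-,\zeta_m^+)$. Then $m\ge2$, and
$$\Pi=(1+a\zeta)(1-b_1\zeta)(1-b_2\zeta),\qquad0<a\le1,\quad0<b_1,b_2<1 .$$
Put $d=\Pi'(0)=a-b_1-b_2$.

**First, $d>0$.** We have $p'^2=4D'^2/(1-D^2)$. By Lemma 5 and Hadamard's theorem,
$$p'=C\,\frac{\gamma-\zeta}{\sqrt\Pi}\qquad\text{on }(\zeta_0,\zeta_m^-),$$
where $C>0$ and $\gamma$ lies in the gap.

Let $z_*$ be the maximum point of $\Pi$ on this interval. For $0<v<\Pi(z_*)$, the roots of $\Pi=v$ satisfy
$$\zeta_0<z_1<z_*<z_2<\zeta_m^-<\zeta_m^+<z_3 .$$
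Since $\Pi$ is cubic, $\sum_i(\gamma-z_i)/\Pi'(z_i)=0$. The third term is negative, so
$$\frac{\gamma-z_1}{|\Pi'(z_1)|}>\frac{\gamma-z_2}{|\Pi'(z_2)|}.$$
Integrating against $C\,dv/\sqrt v$ gives $p(z_*)>p(\zeta_m^-)-p(z_*)$. Therefore
$$p(z_*)>\pi m\ge2\pi=p(0).$$
So $z_*>0$, which means that $d>0$.

**Second, $d>0$ contradicts (6.3).** Take $\alpha=d/2$. Then $fF=\Psi(\zeta)/\zeta$, where $\Psi=(1+\frac d2\zeta)F$. Note that
$$a=\tfrac d2+\tfrac d2+b_1+b_2 .$$
For $0<z<1$, strict superadditivity of $\operatorname{artanh}$ gives
$$\log\frac{\Psi(z)}{\Psi(-z)}=2\operatorname{artanh}\big(\tfrac d2z\big)+\operatorname{artanh}(b_1z)+\operatorname{artanh}(b_2z)-\operatorname{artanh}(az)<0 .$$
Since $\Lambda$ is even and positive on $\mathbb R$, the principal value in (6.3) is negative. The second term is nonpositive, because $\Psi>0$ on $(\zeta_0,-1)$ and $1+\varepsilon\ge0$.

For $y>0$, strict subadditivity of $\arctan$ gives
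$$2\arg\Psi(iy)=2\arctan\big(\tfrac d2y\big)+\arctan(b_1y)+\arctan(b_2y)-\arctan(ay)\in(0,2\pi).$$
Hence $\operatorname{Re}(fF)(iy)=\operatorname{Im}\Psi(iy)/y>0$, and the right side of (6.3) is positive. This is a contradiction.

### 7.2. The annulus is rotational

With no finite gap, Hadamard's theorem and (3.3) give
$$p^2=\frac{2\Theta^2}{S}(\zeta-\zeta_0).$$
Evaluate this at $\zeta=1$ and $\zeta=-1$, and use (4.3):
$$L_0L_0^*=\frac{p(1)^2-p(-1)^2}4=\frac{\Theta^2}S=\Big(\int_{\Gamma_0}\sqrt\kappa\,ds\Big)^2 .$$
This is equality in the Cauchy–Schwarz inequality, so $\kappa$ is constant on $\Gamma_0$. Hence $\omega$ and $\omega_t$ are constant there.

The function $\omega_\theta$ solves the linearization of the last equation in (2.1), with zero Cauchy data on $\Gamma_0$. By unique continuation, $\omega_\theta\equiv0$. Translations in $\theta$ therefore extend to isometries of $\mathbb H^3$.

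These isometries act on the circle $x(\Gamma_0)$ and its frame as the rotations about a diameter of $B_R$. So they are those rotations, and $\Sigma$ is rotational.

### 7.3. Uniqueness for a given radius

Now $F=(1+a\zeta)^{-1/2}$. Let $\kappa$ be the constant curvature of $\Gamma_0$. From (4.1),
$$D=\cos\Big(\tfrac12L_0\sqrt{1+\kappa^2+2\kappa\zeta}\Big),\qquad\text{so}\qquad a=\frac{2\kappa}{1+\kappa^2}.$$

The left side of (6.2) is positive, and $fF<0$ on $(\zeta_0,-1)$. So $\zeta_0<-1$ and $\varepsilon=-1$.

Thus the eigenvalue in (5.1) is nonzero at $\zeta=-1$. At that point the image of $Z$ is spanned by $(1,0)$, so $(1,0)$ has multiplier $e^{-ip/2}$. By (3.2), its multiplier is also $e^{i(L_0^*-L_0)/2}$. Hence $L_0-L_0^*=p(-1)>0$, that is, $\kappa<1$.

Write $F(\zeta)=\int_0^1(1+av\zeta)^{-1}d\mu(v)$, where $d\mu=dv/(\pi\sqrt{v(1-v)})$. Dividing (6.3) by $-2a$ gives
$$\int_0^1\!\!\int_0^1\frac{v\,d\mu(v)}{1-a^2v^2z^2}\,\frac{dz}{\Lambda(z)}=\int_S^\infty\!\!\int_0^1\frac{v\,d\mu(v)}{1+a^2v^2y^2}\,\frac{dy}{|\Lambda(iy)|}.$$
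The left side is strictly increasing in $a$, and the right side is strictly decreasing. So $R$ determines $a$, and hence determines $\kappa\in(0,1)$.

This fixes the circle $x(\Gamma_0)$ up to isometry, and it fixes the Cauchy data of $\omega$. The annulus ends where the resulting surface first returns to $\partial B_R$. Theorem 1 is proved. ∎

### 7.4. Proof of Corollary 2

Medvedev [Me, §1] proved that if a free boundary minimal surface in $B_R$ has Morse index four and is not totally geodesic, then $Q$ has index one. So we may assume that $Q$ has index one.

The functions $v\cdot\mathbf x$, for $v\in\mathbb R^3\setminus\{0\}$, lie in the kernel of $Q$. By Courant's theorem, each has at most two nodal domains. Since $\Sigma$ is planar, each changes sign at most twice on each $\Gamma_j$.

Suppose that $n(s)=n(s')$ for distinct points $s,s'$ of $\Gamma_j$. Since $\kappa>0$, we can choose $s''$ near $s$ so that the great circle through $n(s)$ and $n(s'')$ is transverse to the curve at $s$, $s'$ and $s''$. This gives at least three sign changes, a contradiction.

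So both boundary curves are embedded, and Theorem 1 applies. ∎

## References

[Bo] A. I. Bobenko, *Constant mean curvature surfaces and integrable equations*, Russian Math. Surveys 46 (1991).

[Ce] A. Cerezo, *Free boundary minimal annuli in geodesic balls of $\mathbb H^3$*, arXiv:2502.20303.

[CG] O. Chodosh and M. Gianocca, work on genus zero free boundary minimal surfaces (2026), as described in [PZ, §1].

[DP] I. Dorofeev and A. Pigazzini, *Index and nullity of critical spherical catenoids in hyperbolic three-space*, arXiv:2610.35651.

[FL] A. Fraser and M. Li, *Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary*, J. Differential Geom. 96 (2014).

[FS] A. Fraser and R. Schoen, *Sharp eigenvalue bounds and minimal surfaces in the ball*, Invent. Math. 203 (2016).

[KS] M. Kilian and G. Smith, *On the elliptic sinh-Gordon equation with integrable boundary conditions*, Nonlinearity 34 (2021).

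[Li] C. Lima, *On uniqueness of free boundary minimal annuli in geodesic balls of $\mathbb S^3_+$ and $\mathbb H^3$*, arXiv:2503.16763.

[LM] V. Lima and A. Menezes, *Eigenvalue problems and free boundary minimal surfaces in spherical caps*, arXiv:2307.13556.

[LX] H. Li and C. Xiong, *A gap theorem for free boundary minimal surfaces in geodesic balls of hyperbolic space and hemisphere*, J. Geom. Anal. 28 (2018).

[Me] V. Medvedev, *On free boundary minimal submanifolds in geodesic balls in $\mathbb H^n$ and $\mathbb S^n_+$*, arXiv:2311.02409.

[PZ] D. Parise and J. J. Zhu, *Uniqueness of free boundary minimal annuli*, arXiv:2609.17512.

[SH] Y. Shenfeld and R. van Handel, *Mixed volumes and the Bochner method*, Proc. Amer. Math. Soc. 147 (2019).

[Sk] E. K. Sklyanin, *Boundary conditions for integrable equations*, Funct. Anal. Appl. 21 (1987).

[So] R. Souam, *Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\mathbb S^2$*, arXiv:2610.06386.
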